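# A Short Proof of the Sum Degrees-of-Freedom of the MIMO Three-Way Channel with Node-Intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neu, Chaaban, Sezgin and Alouini determined the sum degrees-of-freedom (sum-DoF) of the multiple-input multiple-output (MIMO) three-way channel in which one node is connected only part of the time. We give a short proof of their theorem, for all numbers of antennas and with adaptive encoding allowed. The converse adds artificial self-interference at one node, chosen so that two receivers together observe a point-to-point channel of low rank. This one construction replaces six genie-aided arguments. For achievability, the intermittent node nulls its link with one neighbor, and the other neighbor inverts what remains. No alignment of subspaces and no linear program is needed. As a supplement, we recover the necessity of adaptation for the DoF region, and the DoF region without intermittency.

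## I. Introduction

A node of a multi-way network hears the other nodes while it transmits, so it can adapt its signal to what it has heard. An upper bound for such a network must account for every use of this feedback. The three-way channel (3WC), the three-node version of Shannon's two-way channel [3], is a small network in which the cut-set bound already fails to give the sum-DoF.

### A. The Three-Way Channel with Intermittency

Maier, Chaaban and Mathar [4] found the sum-DoF of the permanently connected MIMO 3WC, using genie-aided bounds on triples of messages. Elmahdy et al. [5] extended these bounds to nodes with different numbers of transmit and receive antennas. Chaaban, Sezgin and Alouini [2] introduced an intermittent node and found the sum-DoF when that node has the most antennas. Neu et al. [1] removed this restriction. Their Theorem 2 is the subject of this paper.

The converse in [1] distinguishes three orderings of the antenna numbers and designs two genies for each. The genies supply noise corrections and, where needed, virtual antennas and replacements for erased observations. Achievability comes from a general zero-forcing and interference alignment scheme, optimized by a linear program for each ordering. The proof in [2] is shorter, but it covers only its special case. It also uses virtual antennas, a noisy reconstruction of a receive signal, and the alignment scheme.

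### B. Scope of this Work

Our converse rests on the fact that a node can cancel any self-interference. The diagonal blocks of the network's channel matrix may therefore be chosen freely. With single antennas, for example, the channel from transmitters $i,j$ to receivers $k,j$ may be taken to be

$$\begin{bmatrix} h_{ik} & h_{jk}\\ h_{ij} & f\end{bmatrix}$$

for any $f$. The physical value $f=0$ gives rank two, while $f=h_{ij}h_{jk}/h_{ik}$ gives rank one. We show that this rank bounds $d_{ij}+d_{ik}+d_{jk}$ for every $f$. The matrix version of the same choice handles all antenna numbers.

Several ingredients are borrowed. The split of the six messages into two triples, and the idea of re-running a node's encoder, come from [4], [1], [2]. The DoF tuple we achieve appears in [2] for the case treated there. Bounds of a similar kind have been obtained by chaining nested cuts [6], [7]. Minimizing a cooperative bound over a parameter that does not affect capacity goes back to Sato [8]. Our choice of the free block is an elementary minimal rank completion [9], reminiscent of the min-rank in index coding [10]. To our knowledge, the use of self-interference as the free parameter is new for this problem.

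### C. Outline and Overview of Results

Section II contains a standard point-to-point bound and the system model. Section III states the results. The sum-DoF theorem is proved in Sections IV-A and IV-B, using only Section II. Sections IV-C and V are supplements on DoF regions, and Section VI concludes.

### D. Notation

We write $X^n=(X_1,\dots,X_n)$, $x^+=\max\{x,0\}$ and $\bar\tau=1-\tau$. The Hermitian transpose and pseudo-inverse of $H$ are $H^{\mathsf H}$ and $H^\dagger$. Logarithms have base 2. The indices $(i,j,k)$ always form an ordering of $\{1,2,3\}$. The signal-to-noise ratio is $\rho=P/\sigma^2$, and $O(1)$ denotes a term that is independent of the code and bounded as $\rho\to\infty$.

## II. Prerequisites and System Model

### A. Point-to-Point Channels with State

If an i.i.d. state $S$ is known to the decoder, the rate $I(X;Y\mid S)$ is achievable with an encoder that ignores the state [11, Ch. 7]. Consider the scalar channel $Y=SX+Z$, with $S\sim\mathrm{Bern}(\tau)$, input power proportional to $P$, and Gaussian noise of variance proportional to $\sigma^2$. Gaussian inputs achieve $\tau\log\rho-O(1)$ on it, that is, $\tau$ DoF.

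We also need the standard converse for a MIMO channel with feedback. We include its proof.

**Lemma 1 (Point-to-Point Bound).** *Fix matrices $K_0,K_1$ and let*

$$\tilde Y_\ell=K_{S_\ell}X_\ell+Z_\ell,\qquad \ell=1,\dots,n,$$

*where $S_\ell\sim\mathrm{Bern}(\tau)$, $Z_\ell\sim\mathcal{CN}(0,\sigma^2I)$ and $\sum_\ell\mathbb E\|X_\ell\|^2\le 2nP$. Let $W$ be uniform on $2^{nR}$ values and independent of $(U,S^n)$, where $U$ is side information. Assume that $S_\ell$ is independent of $X_\ell$, and that $Z_\ell$ is independent of $(W,U,S^n,X_\ell,\tilde Y^{\ell-1})$. If $W$ can be recovered from $(U,S^n,\tilde Y^n)$ with error probability at most $\varepsilon$, then*

$$(1-\varepsilon)R-\tfrac1n\le(\tau\operatorname{rank}K_1+\bar\tau\operatorname{rank}K_0)\log\rho+O(1).$$

*Proof.* Let $P_\ell=\mathbb E\|X_\ell\|^2$ and $S\sim\mathrm{Bern}(\tau)$. Then

$$\begin{aligned}
(1-\varepsilon)nR-1&\overset{(a)}\le I(W;\tilde Y^n\mid U,S^n)\\
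&\overset{(b)}\le\sum_\ell\big[h(\tilde Y_\ell\mid S_\ell)-h(Z_\ell)\big]\\
&\overset{(c)}\le\sum_\ell\mathbb E\log\det\big(I+\tfrac{P_\ell}{\sigma^2}K_SK_S^{\mathsf H}\big)\\
&\overset{(d)}\le n\,\mathbb E\log\det\big(I+2\rho K_SK_S^{\mathsf H}\big).
\end{aligned}$$

The steps hold for the following reasons:

- (a) is Fano's inequality.
- (b) uses the chain rule. We drop conditioning in the first entropy and add $X_\ell$ to the conditioning in the second.
- (c) holds because Gaussians maximize entropy and $\mathbb E[X_\ell X_\ell^{\mathsf H}\mid S_\ell]\preceq P_\ell I$.
- (d) follows from concavity and the power constraint.

Each nonzero singular value of $K_s$ contributes $\log\rho+O(1)$ to the last log-determinant. ∎

### B. The MIMO Three-Way Channel with Node-Intermittency

We use the model of [1]. Node $i$ is full-duplex, has $M_i\ge1$ antennas, and holds messages $W_{ij},W_{ik}$ for the other two nodes. The six messages are independent and uniform, with rates $R_{ij}$. Node 1 is intermittent, with i.i.d. states $S_\ell\sim\mathrm{Bern}(\tau)$. Put $S_{ij,\ell}=S_\ell$ if $1\in\{i,j\}$, and $S_{ij,\ell}=1$ otherwise. At time $\ell$, node $j$ receives

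$$Y_{j,\ell}=S_{ij,\ell}H_{ij}X_{i,\ell}+S_{kj,\ell}H_{kj}X_{k,\ell}+Z_{j,\ell}.$$

The noises $Z_{j,\ell}\sim\mathcal{CN}(0,\sigma^2I)$, the states and the messages are mutually independent. Each node satisfies $\sum_\ell\mathbb E\|X_{i,\ell}\|^2\le nP$.

The matrices $H_{ij}\in\mathbb C^{M_j\times M_i}$ are constant and known to all nodes. Their entries are drawn independently from a continuous distribution, so a nonzero polynomial in the entries is almost surely nonzero. In particular, every $H_{ij}$ has full rank. All results are stated for almost every channel.

An *adaptive* encoder computes $X_{i,\ell}$ from $(W_{ij},W_{ik},Y_i^{\ell-1},S^{\ell-1})$. A *non-adaptive* encoder uses only $(W_{ij},W_{ik})$. Node $i$ decodes from $(W_{ij},W_{ik},Y_i^n,S^n)$.

Let $\mathcal C(\rho)$ be the set of rate tuples achievable with vanishing error probability under adaptive encoding. The DoF region $\mathcal D$ is the closed set of all $d\in\mathbb R_+^6$ such that

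$$\sum\beta_{ij}d_{ij}\le\limsup_{\rho\to\infty}\ \sup_{R\in\mathcal C(\rho)}\frac{\sum\beta_{ij}R_{ij}}{\log\rho}\qquad\text{for all }\beta\in\mathbb R_+^6 .$$

The sum-DoF is $d_{\rm sum}=\max_{d\in\mathcal D}\sum d_{ij}$.

## III. Main Results

Denote the median number of antennas by

$$m=M_1+M_2+M_3-\min\{M_1,M_2,M_3\}-\max\{M_1,M_2,M_3\}.$$

Our main purpose is to prove the following theorem.

**Theorem 1 (Sum-DoF; [1, Theorem 2]).** *For all $M_1,M_2,M_3$ and all $\tau\in[0,1]$,*

$$d_{\rm sum}=2\tau m+2\bar\tau\min\{M_2,M_3\},$$

*and this value is achieved by non-adaptive encoding.*

*Proof.* The lower bound is Lemma 2 in Section IV-A. For the upper bound, let $j$ be a node with the most antennas, so that $\max\{M_i,M_k\}=m$. Apply Lemma 3 of Section IV-B to the orderings $(i,j,k)$ and $(k,j,i)$, and add the two inequalities. Each of the six DoFs appears exactly once. ∎

We also recover two companion results of [1].

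**Theorem 2 (Necessity of Adaptation; [1, Theorem 3]).** *If $0<\tau<1$, $M_1>M_3$ and $M_2\ge M_3$, then some point of $\mathcal D$ is not achievable by non-adaptive encoding.*

**Theorem 3 (DoF Region without Intermittency; [1, Theorem 4]).** *For $\tau=1$, the region $\mathcal D$ consists of the $d\in\mathbb R_+^6$ that satisfy, for every ordering $(i,j,k)$,*

$$d_{ij}+d_{ik}\le M_i,\qquad d_{ik}+d_{jk}\le M_k,\qquad d_{ij}+d_{ik}+d_{jk}\le\max\{M_i,M_k\}.\tag{1}$$

*All of it is achieved by non-adaptive encoding.*

These are proved in Sections IV-C and V. For $M_1\ge M_2\ge M_3$, the two-term bounds at nodes 1 and 2 are redundant, and (1) becomes the list given in [1]. The inner bound for $\tau<1$ in [1, Theorem 1] is neither used nor reproved here.

## IV. Node Intermittency

### A. A Non-Adaptive Scheme Based on Zero-Forcing

Node 1 transmits only where node 3 cannot hear it, and listens only where it cannot hear node 3. This leaves an uplink and a downlink at node 2, both of which node 2 can invert.

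**Lemma 2 (Lower Bound).** *Non-adaptive encoding achieves a sum-DoF of $2\tau m+2\bar\tau\min\{M_2,M_3\}$.*

*Proof.* By the symmetry of nodes 2 and 3, assume $M_2\ge M_3$. Then $M_3\le m\le M_2$, and

$$r:=m-M_3=(\min\{M_1,M_2\}-M_3)^+\le(M_1-M_3)^+ .$$

Hence there are matrices $B\in\mathbb C^{M_1\times r}$ and $A\in\mathbb C^{r\times M_1}$ of rank $r$, depending only on $H_{13}$ and $H_{31}$, with

$$H_{13}B=0,\qquad AH_{31}=0 .$$

They are empty if $r=0$. Now consider

$$\begin{bmatrix}H_{12}B&H_{32}\end{bmatrix}\in\mathbb C^{M_2\times m},\qquad\begin{bmatrix}AH_{21}\\H_{23}\end{bmatrix}\in\mathbb C^{m\times M_2}.$$

With $A$ and $B$ fixed, these range over all matrices of their sizes as $H_{12},H_{32},H_{21},H_{23}$ vary. Their $m\times m$ minors are therefore nonzero polynomials, and both matrices have rank $m$ almost surely. Let $T$ be a left inverse of the first and $V$ a right inverse of the second.

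Given data symbols $u_{12},u_{21}\in\mathbb C^r$ and $u_{23},u_{32}\in\mathbb C^{M_3}$, the nodes send

$$X_1=Bu_{12},\qquad X_2=V\begin{bmatrix}u_{21}\\u_{23}\end{bmatrix},\qquad X_3=u_{32}.$$

The power constraints hold if each scalar symbol has power $cP$, for a small constant $c>0$ that depends only on the channel. The receivers obtain

$$AY_1=Su_{21}+AZ_1,\qquad TY_2=\begin{bmatrix}Su_{12}\\u_{32}\end{bmatrix}+TZ_2,\qquad Y_3=u_{23}+Z_3 .$$

These are $2r$ intermittent and $2M_3$ permanent scalar channels, all free of interference. Coding separately on each, as in Section II-A, gives

$$d_{12}=d_{21}=\tau r,\qquad d_{23}=d_{32}=M_3 .$$

The sum is $2\tau m+2\bar\tau M_3$. ∎

### B. Sum-DoF Upper Bound

**Lemma 3 (Upper Bound).** *For every $d\in\mathcal D$ and every ordering $(i,j,k)$,*

$$d_{ij}+d_{ik}+d_{jk}\le\tau\max\{M_i,M_k\}+\bar\tau\min\{M_2,M_3\}.$$

*Proof.* Take any adaptive code, and put

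$$W=(W_{ij},W_{ik},W_{jk}),\qquad U=(W_{ji},W_{ki},W_{kj}),\qquad F=H_{ij}H_{ik}^\dagger H_{jk}.$$

Consider an observer who is given $U$, $S^n$ and the sequence

$$\tilde Y_\ell=\begin{bmatrix}Y_{k,\ell}\\ Y_{j,\ell}-S_{kj,\ell}H_{kj}X_{k,\ell}+S_\ell FX_{j,\ell}\end{bmatrix}.\tag{2}$$

*1) The observer can decode $W$.* It has everything that node $k$ has. So it can compute $X_k^n$ and decode $W_{ik}$ and $W_{jk}$. It then holds both messages of node $j$.

Once it knows $Y_j^{\ell-1}$, it can run the encoder of node $j$ to get $X_{j,\ell}$, and solve the lower block of (2) for $Y_{j,\ell}$. By induction on $\ell$ it obtains $Y_j^n$, and the decoder of node $j$ returns $W_{ij}$. Thus the observer is correct whenever the original code makes no error.

*2) The observer sees a channel of low rank.* By the channel equations,

$$\tilde Y_\ell=\underbrace{\begin{bmatrix}S_{ik,\ell}H_{ik}&S_{jk,\ell}H_{jk}\\S_{ij,\ell}H_{ij}&S_\ell F\end{bmatrix}}_{K_{S_\ell}}\begin{bmatrix}X_{i,\ell}\\X_{j,\ell}\end{bmatrix}+\begin{bmatrix}Z_{k,\ell}\\Z_{j,\ell}\end{bmatrix}.$$

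The only nonzero block of $K_0$ is $H_{23}$ or $H_{32}$. Hence $\operatorname{rank}K_0=\min\{M_2,M_3\}$.

Since $H_{ik}$ has full rank, $H_{ik}^\dagger$ is a left inverse if $M_i\le M_k$ and a right inverse if $M_i\ge M_k$. Accordingly,

$$K_1=\begin{bmatrix}I_{M_k}\\H_{ij}H_{ik}^\dagger\end{bmatrix}\begin{bmatrix}H_{ik}&H_{jk}\end{bmatrix}\qquad\text{or}\qquad K_1=\begin{bmatrix}H_{ik}\\H_{ij}\end{bmatrix}\begin{bmatrix}I_{M_i}&H_{ik}^\dagger H_{jk}\end{bmatrix}.$$

Hence $\operatorname{rank}K_1\le\max\{M_i,M_k\}$.

*3) Lemma 1 applies.* The inputs at time $\ell$ and all earlier outputs are functions of the messages and of the states and noises before time $\ell$. This gives the required independence. The two inputs have total average power at most $2P$. Letting $n\to\infty$ and $\varepsilon\to0$, we find that every achievable rate tuple satisfies

$$R_{ij}+R_{ik}+R_{jk}\le\big(\tau\max\{M_i,M_k\}+\bar\tau\min\{M_2,M_3\}\big)\log\rho+O(1).$$

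The claim follows from the definition of $\mathcal D$. ∎

This completes the proof of Theorem 1.

The proof also allows the noises at the three receivers to be jointly Gaussian with covariance $\sigma^2\Sigma$, for any fixed nonsingular $\Sigma$. Whitening $\tilde Y_\ell$ leaves the ranks of $K_0$ and $K_1$ unchanged, and Lemma 2 uses only the marginal noise distributions.

### C. DoF Region

For completeness we prove Theorem 2. The argument is that of [1], with Lemma 1 in place of its entropy calculation.

Under non-adaptive encoding, let $W=W_{31}$ and let $U$ be the other five messages. Then $U$ determines $X_2^n$. So $W$ can be decoded from $U$, $S^n$ and the sequence

$$Y_{1,\ell}-S_\ell H_{21}X_{2,\ell}=S_\ell H_{31}X_{3,\ell}+Z_{1,\ell}.$$

Lemma 1 gives $d_{31}\le\tau M_3$.

With adaptation, keep node 1 silent and let node 2 act as a relay. Decode-forward [12] achieves $\min\{I(X_3;Y_2\mid X_2),\,I(X_2,X_3;Y_1\mid S)\}$. Independent Gaussian inputs give

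$$d_{31}=\min\{M_3,\ \tau M_1,\ \tau(M_2+M_3)\}>\tau M_3 .\qquad∎$$

## V. No Intermittency

We now set $\tau=1$ and prove Theorem 3. A direct construction replaces the twelve Fourier–Motzkin eliminations of [1].

### A. Achievability

Since $\mathcal D$ is closed, it suffices to achieve a rational tuple $d$ satisfying (1). Choose $L$ such that all $Ld_{ij}$ are integers.

We may assume $M_i\le M_j+M_k$ for each $i$. Otherwise, switch off the surplus antennas of node $i$. This preserves (1), because the two-term bounds at nodes $j$ and $k$ already limit every affected sum to $M_j+M_k$.

*1) Coordinates.* Let $J_{ij}$ be the $M_j\times M_i$ matrix that is zero except for an identity block of order $\min\{M_i,M_j\}$. The block sits at the top left if $j\equiv i+1\pmod 3$, and at the bottom right otherwise. Almost every channel has the form

$$H_{ij}=G_{ij}J_{ij}E_i^{-1}\qquad(i\ne j)\tag{3}$$

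with invertible $G_{ij}$ and $E_i$. Indeed, $\ker H_{ij}\cap\ker H_{ik}=\{0\}$ almost surely, so the columns of $E_i$ can start with a basis of one kernel and end with a basis of the other.

A morphism of irreducible varieties with dense image has an image that contains a nonempty Zariski-open set [13, Ch. 1]. Apply this to (3), restricted to any nonempty Zariski-open set of parameters. It follows that we need only construct a scheme for all $(E,G)$ outside the zero set of a nonzero polynomial.

*2) Transmission.* Group $L$ time slots into a block, so that the channel matrices become $H_{ij}\otimes I_L$. List the coordinates (antenna, slot) in lexicographic order.

Let $\Lambda_{ij}$ be the first or the last $Ld_{ij}$ coordinates of node $i$, at the end where $J_{ij}$ has its identity block. By (1), $\Lambda_{ij}$ and $\Lambda_{ik}$ are disjoint. Node $i$ sends $(E_i\otimes Q_i)v_i$, where $v_i$ is supported on $\Lambda_{ij}\cup\Lambda_{ik}$ and $Q_i$ is an invertible $L\times L$ matrix chosen below.

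*3) Decoding.* To hear node $j$, node $k$ multiplies its receive signal by $(G_{ik}\otimes Q_i)^{-1}$. The contribution of node $i$ becomes $(J_{ik}\otimes I_L)v_i$. This map discards $L(M_i-M_k)^+$ coordinates at the end where $\Lambda_{ij}$ lies. By (1), node $i$ therefore occupies at most

$$L\Big[d_{ik}+\big(d_{ij}-(M_i-M_k)^+\big)^+\Big]\le L(M_k-d_{jk})$$

coordinates at node $k$.

Call a set of coordinates *balanced* if its sizes in any two slots differ by at most one. The unoccupied coordinates consist of an interval and all coordinates of $(M_k-M_i)^+$ further antennas, so they are balanced. Repeatedly removing an element from a fullest slot gives a balanced subset $\Gamma_{jk}$ of size $Ld_{jk}$. Node $k$ reads these coordinates.

The coordinates $\Gamma_{jk}$ at node $k$ and $\Gamma_{ji}$ at node $i$ carry only noise and a linear function of $v_j$. Its matrix $C_j$ is square. It has columns $\Lambda_{jk}\cup\Lambda_{ji}$, and its rows are the rows $\Gamma_{jk}$ and $\Gamma_{ji}$, respectively, of

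$$(G_{ik}^{-1}G_{jk}J_{jk})\otimes(Q_i^{-1}Q_j)\qquad\text{and}\qquad(G_{ki}^{-1}G_{ji}J_{ji})\otimes(Q_k^{-1}Q_j).$$

If $C_j$ is invertible, node $j$ precodes with $C_j^{-1}$ and achieves $d_{jk}$ and $d_{ji}$.

*4) Invertibility.* The sets $\Lambda_{jk}$ and $\Gamma_{jk}$ are balanced and equally large, so some permutation of the slots matches their sizes slot by slot. The same holds for $\Lambda_{ji}$ and $\Gamma_{ji}$. Take $Q_j=I$, and let $Q_i^{-1}$ and $Q_k^{-1}$ be these permutations. After reordering, $C_j$ is block diagonal, with one square block per slot.

Fix one slot. Since $d_{jk}\le\min\{M_j,M_k\}$, the matrix $J_{jk}$ sends the antennas that $\Lambda_{jk}$ uses in this slot to distinct antennas. Choose $G_{ik}^{-1}G_{jk}$ to be a permutation carrying these onto the antennas of $\Gamma_{jk}$ in the matching slot. Choose $G_{ki}^{-1}G_{ji}$ likewise. The block is then a permutation matrix.

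Thus the determinant of each block is a nonzero rational function of $G$, and so is their product. It follows that each $\det C_j$, and hence $\det C_1\det C_2\det C_3$, is a nonzero rational function of $(G,Q)$. Fix $Q$ such that this product is not identically zero in $G$. By step 1, the scheme works for almost every channel.

### B. Converse

The two-term inequalities in (1) are the cut-set bounds [11, Ch. 18], which limit the DoF leaving or entering a node to its number of antennas. The three-term inequality is Lemma 3 with $\tau=1$. This proves Theorem 3. ∎

## VI. Conclusion

The sum-DoF of the node-intermittent MIMO 3WC follows from two pieces of linear algebra. Nulling one link leaves a network that a single node can invert. Choosing one node's self-interference turns three messages into a single message on a low-rank point-to-point channel. The decoding step of the converse holds for any self-interference matrix and any link states known to the decoders. It may therefore also be useful for the independently intermittent links proposed in [1].
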